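\documentclass[10pt,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exem}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\GR}{\mathbb{G}}
\newcommand{\FL}{\mathbb{F}}
\newcommand{\CC}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
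\newcommand{\Z}{\mathcal{Z}}
\newcommand{\w}{\wedge}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Alternating $3$-forms and their congruences]{Alternating $3$-forms and
the Hilbert scheme of their congruences of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An alternating $3$-form $\omega$ in $n+1$ variables defines a family
$X_\omega$ of lines in $\p^n$, of expected dimension $n-1$. De Poi, Faenzi,
Mezzetti and Ranestad proved that the $X_\omega$ of this dimension fill a
smooth open subset of the Hilbert scheme of the Grassmannian, and that they
determine $\omega$ up to a scalar unless $n=5$.

We give a short proof, which uses no representation theory and holds in every
characteristic. Over $\p^n$, the equations of $X_\omega$ satisfy one relation
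of degree $1$ and, for odd $n$, one more of degree $(n-3)/2$. The theorem
follows by counting the linear relations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a vector space $V$ of dimension $n+1\ge4$, and write $\GR=G(2,V)$ for the
variety of lines in $\p=\p(V)$. A family of lines of dimension $n-1$ is called
a \emph{congruence}. To a $3$-form $\omega\in\bw^3V^*$ one attaches the
subscheme $X_\omega\subset\GR$ of lines $\gen{u,v}$ such that
\begin{equation}\label{eq:equations}
\omega(u,v,w)=0\qquad\text{for all }w\in V.
\end{equation}
Although these are $n+1$ equations, a general $X_\omega$ has codimension
$n-1$, and so is a congruence. For $n=5$ one finds $\p^2\times\p^2$, and for
$n=6$ the adjoint variety of $\mathrm G_2$.

The lines \eqref{eq:equations} are the singular lines of Draisma and Shaw
\cite{DrS}. The case $n=9$ occurs in work of Peskine \cite{P} and Han
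\cite{Han}, and the Hodge numbers of $X_\omega$ were found by Bernardara,
Fatighenti and Manivel \cite{BFM}. The general theory is due to De Poi,
Faenzi, Mezzetti and Ranestad \cite{DFMR}. We reprove their theorem on the
correspondence between forms and congruences \cite[Theorem 5.1]{DFMR}. It says
that the Hilbert scheme of $\GR$ is smooth at every $X_\omega$ of dimension
$n-1$, however singular $X_\omega$ may be. Moreover, the map
$[\omega]\mapsto[X_\omega]$ is an open embedding for $n\ge6$, while for $n=5$
it dominates a component and has rational curves as fibres
(Theorem \ref{thm:main}).

The only earlier proof we know is that of \cite{DFMR}. It resolves the normal
bundle of $X_\omega$ by the bundles $\bw^p\QQ\otimes\QQ^*(1-p)$, where $\QQ$
is the universal quotient. Each of these is decomposed into irreducible
homogeneous bundles, and the Borel--Bott--Weil theorem is applied to the two
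resulting families of weights.

We replace this step by a single short exact sequence on $\p$. Regard
\eqref{eq:equations} as linear equations in $v$ depending on the point
$[u]\in\p$. Setting $w=u$ gives a relation among them, linear in $u$. For even
$n$ it generates all relations, and for odd $n$ there is one more generator,
of degree $(n-3)/2$ (Proposition \ref{prop:relations}). It follows that every
first-order deformation of $X_\omega$ in $\GR$ comes from a $3$-form, and that
there are as many independent $3$-forms vanishing on $X_\omega$ as there are
generators of degree $1$ (Corollary \ref{cor:count}). Thus $n=5$ is
exceptional because $(n-3)/2=1$. The only cohomology we take as known is that
of line bundles on projective space. As a result, the restriction to
characteristic zero made in \cite{DFMR} disappears.

Several ingredients are borrowed. From \cite{DFMR} we keep the Koszul
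resolution of $X_\omega$, and the plan of comparing the differential of
$[\omega]\mapsto[X_\omega]$ with its fibres, which are linear. For the general
problem of recovering a section from its zero scheme, see \cite{AC}. The
passage from $\GR$ to $\p$ is used in \cite{P,Han} and
\cite[Sections 4 and 7]{DFMR} to study fundamental loci, and taking direct
images of a Koszul complex is the method of Kempf, Lascoux and Weyman
\cite[Chapter 5]{W}. Lemma \ref{lem:shift} is an easy case of Bott's formula
for projective space, and Lemma \ref{lem:transfer} uses the
$\p^1$-fibration device of Demazure \cite{Dem}; both are proved below. What we
add is the observation that these tools reduce the theorem to a count of
relations. No result of \cite{DFMR} is assumed.

Section \ref{sect:cong} sets up the family of congruences, Section
\ref{sect:inc} finds the relations, and Section \ref{sect:hilb} proves the
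theorem. Section \ref{sect:degree}, which the proof does not need, recovers in
a few lines two further results of \cite{DFMR}: the canonical sheaf of
$X_\omega$ is $\OO(-3)$, and its degree is a Fine number.

\subsection{Notation}
The ground field $\CC$ is algebraically closed, of any characteristic, and
$n\ge3$ throughout. Projective spaces and bundles parametrise
one-dimensional subspaces. On $\GR$ we have the tautological subbundle
$\UU\subset V\otimes\OO_\GR$ and the quotient $\QQ$, of rank $n-1$. For a
sheaf $\FF$ on $\GR$, we write $\FF(k)$ for its twist by the $k$-th power of
$\OO_\GR(1)=\det\UU^*\simeq\det\QQ$. On $\p$ we put
\[
\A=\OO_\p(-1),\qquad \T=(V\otimes\OO_\p)/\A,
\]
so that $\T$ has rank $n$ and determinant $\A^{-1}$. Exterior powers with
negative exponent are zero. When we say that a sheaf has no cohomology, or no
direct images, degree zero is included.

\section{The congruence}\label{sect:cong}

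The linear form $\omega(u,v,-)$ vanishes on $\gen{u,v}$. Hence $\omega$
defines a section $\varphi_\omega$ of $\QQ^*(1)$, whose zero scheme is
$X_\omega$. Set
\[
\K=\{\omega\in\bw^3V^*\mid \dim X_\omega=n-1\}.
\]

\begin{lemma}\label{lem:K}
The set $\K$ is open and dense in $\bw^3V^*$.
\end{lemma}

\begin{proof}
Consider the map $\T\to\T^*\otimes\A^{-1}$ given at $[u]$ by
$v\mapsto\omega(u,v,-)$. The determinants of the two bundles have degrees $1$
and $n-1$, so the map has a kernel at some point. Thus no $X_\omega$ is empty,
and $\dim X_\omega\ge n-1$ for all $\omega$. By semicontinuity, $\K$ is open.

The sections $\varphi_\omega$ generate $\QQ^*(1)$: at $\gen{e_0,e_1}$, use the
forms $x_0\w x_1\w x_j$, where $(e_i)$ and $(x_i)$ are dual bases. So the
universal zero scheme in $\bw^3V^*\times\GR$ is a vector bundle over $\GR$, of
total dimension $\dim\bw^3V^*+n-1$. It maps onto $\bw^3V^*$, and therefore its
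general fibre has dimension $n-1$.
\end{proof}

Let $\omega\in\K$ and $X=X_\omega$. As $\GR$ is smooth and $X$ has codimension
$n-1$, the local components of $\varphi_\omega$ form a regular sequence. This
has three standard consequences. The schemes $X_\omega$ form a flat family
over $\p(\K)$, by \cite[Corollary to Theorem 22.5]{M}. The normal bundle of
$X$ in $\GR$ is $\N=\QQ^*(1)|_X$. Finally, the Koszul complex of
$\varphi_\omega$ is exact; twisted by $\OO_\GR(1)$, it reads
\begin{equation}\label{eq:koszul}
0\to K_{n-1}\to\dots\to K_2\to\QQ\to\II_X(1)\to0,
\qquad K_p=(\bw^p\QQ)(1-p).
\end{equation}

\section{The incidence variety}\label{sect:inc}

Let $\FL\subset\p\times\GR$ be the variety of pairs consisting of a point and
a line through it, with projections
\[
\p\xleftarrow{\ \mu\ }\FL\xrightarrow{\ \lambda\ }\GR .
\]
Here $\lambda$ is the $\p^1$-bundle $\p(\UU)$ and $\mu$ is the
$\p^{n-1}$-bundle $\p(\T)$. Pull-back along either map is exact, and we omit
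it from the notation. The line bundle $\B=\UU/\A$ satisfies
$\A\otimes\B=\OO_\GR(-1)$ and fits into the exact sequence
\begin{equation}\label{eq:euler}
0\to\B\to\T\to\QQ\to0 .
\end{equation}
On the fibres of $\mu$ the bundle $\B$ is $\OO(-1)$, so
$\B,\B^2,\dots,\B^{n-1}$ have no direct images under $\mu$. On the fibres of
$\lambda$ the bundle $\B^{-1}$ is $\OO(-1)$, so it has no direct images under
$\lambda$.

\subsection{The relations among the equations}

\begin{lemma}\label{lem:shift}
Let $1\le k\le n$. Then $R^i\mu_*(\bw^p\QQ\otimes\B^k)$ is isomorphic to
$\A^{-1}$ if $p+k=n$ and $i=k-1$, and is zero otherwise.
\end{lemma}

\begin{proof}
Put $s=p+k$ and $\FF_j=\bw^{s-j}\QQ\otimes\B^j$. The exterior powers of
\eqref{eq:euler} give exact sequences
\[
0\to\FF_{j+1}\to\bw^{s-j}\T\otimes\B^j\to\FF_j\to0 .
\]
For $1\le j\le n-1$ the middle term has no direct images, so
$R^i\mu_*\FF_j\simeq R^{i+1}\mu_*\FF_{j+1}$ for all $i\in\mathbb Z$. It is
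therefore enough to treat one of $\FF_1,\dots,\FF_n$. If $s<n$, then
$\FF_n=0$. If $s>n$, then $\FF_1=0$. If $s=n$, then
$\FF_1=\det\T=\A^{-1}$ is pulled back from $\p$.
\end{proof}

\begin{prop}\label{prop:relations}
Let $\omega\in\K$ and $X=X_\omega$. Then $R^i\mu_*(\II_X(1))=0$ for $i>0$, and
there is an exact sequence
\begin{equation}\label{eq:relations}
0\to\RR\to V\otimes\OO_\p\to\mu_*(\II_X(1))\to0,
\end{equation}
where
\[
\RR\simeq
\begin{cases}
\OO_\p(-1)&\text{if $n$ is even},\\
\OO_\p(-1)\oplus\OO_\p(-\frac{n-3}{2})&\text{if $n$ is odd}.
\end{cases}
\]
\end{prop}

\begin{proof}
By \eqref{eq:koszul}, the kernel $\Z$ of $\QQ\to\II_X(1)$ has a resolution on
$\FL$ whose term in homological degree $p-2$ is
\[
K_p=\bw^p\QQ\otimes\B^{p-1}\otimes\A^{p-1},\qquad 2\le p\le n-1 .
\]
By Lemma \ref{lem:shift}, all direct images of these terms vanish, except that
$R^{p-2}\mu_*K_p\simeq\A^{p-2}$ when $2p-1=n$. Hence $R^i\mu_*\Z=0$ for $i>0$,
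and $\mu_*\Z$ is zero for even $n$ and $\A^{(n-3)/2}$ for odd $n$.

By \eqref{eq:euler}, we have $\mu_*\QQ=\T$ and $R^i\mu_*\QQ=0$ for $i>0$. So
the higher direct images of $\II_X(1)$ vanish, and
$\mu_*(\II_X(1))=\T/\mu_*\Z$. Since $\T=(V\otimes\OO_\p)/\A$, we obtain
\eqref{eq:relations} with $\RR$ an extension of $\mu_*\Z$ by $\A$. The
extension splits, because line bundles on $\p$ have no $H^1$.
\end{proof}

\begin{rema}
For odd $n$, the second relation is the familiar Pfaffian vector in the kernel
of the alternating form $\omega(u,-,-)$ on the odd-dimensional space
$V/\gen u$. Thus \eqref{eq:relations} corresponds to the left half of the
Buchsbaum--Eisenbud complex \cite{BE} that appears in
\cite[Section 4]{DFMR}. We shall not need this description.
\end{rema}

\subsection{The $3$-forms vanishing on a congruence}

\begin{lemma}\label{lem:transfer}
For every coherent sheaf $\FF$ on $\GR$ and every $i$,
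\[
H^i(\GR,\QQ^*\otimes\FF)\simeq H^i(\FL,\T^*\otimes\FF).
\]
Moreover, $\omega\mapsto\varphi_\omega$ is an isomorphism
$\bw^3V^*\to H^0(\GR,\QQ^*(1))$.
\end{lemma}

\begin{proof}
Tensor the dual of \eqref{eq:euler} with $\FF$. By the projection formula,
pull-back along $\lambda$ preserves cohomology, and $\B^{-1}\otimes\FF$ has
none. This proves the first assertion.

Take $\FF=\OO_\GR(1)=\B^{-1}\otimes\A^{-1}$. Since $\mu_*\B^{-1}=\T^*$, we get
\[
H^0(\GR,\QQ^*(1))\simeq H^0(\p,\T^*\otimes\T^*\otimes\A^{-1})
\subset V^*\otimes V^*\otimes H^0(\OO_\p(1)).
\]
This subspace consists of the trilinear forms $t$ with $t(u,u,w)=t(u,v,u)=0$
for all $u,v,w$, that is, of the alternating ones. The map
$\omega\mapsto\varphi_\omega$ is clearly injective, so it is bijective by
dimension.
\end{proof}

\begin{coro}\label{cor:count}
Let $\omega\in\K$ and $X=X_\omega$. Then $H^i(\II_X\otimes\QQ^*(1))=0$ for
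$i>0$, and $h^0(\II_X\otimes\QQ^*(1))$ is the number of summands
$\OO_\p(-1)$ of $\RR$. This number is $2$ if $n=5$, and $1$ otherwise.
\end{coro}

\begin{proof}
For $0\le d\le n$, the Euler sequence
\[
0\to\T^*\otimes\OO_\p(-d)\to V^*\otimes\OO_\p(-d)\to\OO_\p(1-d)\to0
\]
shows that $\T^*\otimes\OO_\p(-d)$ has no cohomology, except for
$H^1\simeq\CC$ when $d=1$. In particular $\T^*$ has none. Hence Lemma
\ref{lem:transfer} and Proposition \ref{prop:relations} give
\[
H^i(\GR,\II_X\otimes\QQ^*(1))
\simeq H^i\bigl(\p,\T^*\otimes\mu_*(\II_X(1))\bigr)
\simeq H^{i+1}(\p,\T^*\otimes\RR),
\]
and we apply the first sentence to each summand of $\RR$.
\end{proof}

\section{The Hilbert scheme}\label{sect:hilb}

The flat family of Section \ref{sect:cong} has an irreducible base. So its
members have a common Hilbert polynomial $P(t)$, and it defines a morphism
\[
\rho\colon\p(\K)\to\Hilb_{P(t)}(\GR),\qquad[\omega]\mapsto[X_\omega].
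\]
Let $\HH$ be the union of the irreducible components of $\Hilb_{P(t)}(\GR)$
that meet the image of $\rho$. For $n\ge5$ and in characteristic zero, the
following is \cite[Theorem 5.1]{DFMR}.

\begin{theorem}\label{thm:main}
Let $n\ge3$. The scheme $\Hilb_{P(t)}(\GR)$ is smooth at $[X_\omega]$ for
every $\omega\in\K$, and $\HH$ is irreducible.
\begin{enumerate}[(i)]
\item If $n\ne5$, then $\rho$ is an isomorphism onto a dense open subset of
$\HH$, and $\dim\HH=\binom{n+1}{3}-1$.
\item If $n=5$, then $\rho$ is a smooth morphism onto a dense open subset of
$\HH$, its fibres are open subsets of lines in $\p(\bw^3V^*)$, and
$\dim\HH=\binom{6}{3}-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $N=\binom{n+1}{3}-1$, and let $e=1$ if $n=5$ and $e=0$ otherwise. Take
$\omega\in\K$ and $X=X_\omega$. Let $W\subset\bw^3V^*$ be the space of forms
$\eta$ such that $\varphi_\eta$ vanishes on the scheme $X$. By Lemma
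\ref{lem:transfer} and Corollary \ref{cor:count}, restriction of sections of
$\QQ^*(1)$ to $X$ gives an exact sequence
\begin{equation}\label{eq:tangent}
0\to W\to\bw^3V^*\to H^0(X,\N)\to0,\qquad\dim W=e+1 .
\end{equation}

The tangent space to the Hilbert scheme at $[X]$ is $H^0(X,\N)$, and the
first-order deformation of $X$ cut out by
$\varphi_\omega+\varepsilon\varphi_\eta$ corresponds to $\varphi_\eta|_X$. So
\eqref{eq:tangent} says that this tangent space has dimension $N-e$, and that
the differential of $\rho$ at $[\omega]$ is surjective.

For $\eta\in\K$, the inclusion $X\subset X_\eta$ forces $X=X_\eta$, as the
Hilbert polynomials agree. The fibre of $\rho$ over $[X]$ is therefore
$\p(W)\cap\p(\K)$, a non-empty open subset of $\p^e$. Consequently the closure
$\HH_0$ of the image of $\rho$ is irreducible of dimension $N-e$.

This is also the dimension of the tangent space. Hence the Hilbert scheme is
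smooth at $[X]$, and $\HH_0$ is its only component through $[X]$. As $\omega$
was arbitrary, $\HH=\HH_0$. Now $\rho$ maps a smooth variety to the smooth
locus of $\HH$ with surjective differential, so it is smooth and has open
image. If $e=0$, it is \'etale and injective on closed points, hence an open
embedding.
\end{proof}

\begin{rema}
In \cite{DFMR} the definition of $\HH$ is printed with $\p(\bw^2V)$ as ambient
space, but the proof uses the normal bundle in $\GR$, and $\GR$ must be meant.
Indeed, each component of the Hilbert scheme of $\p(\bw^2V)$ is stable under
the connected group $\PGL(\bw^2V)$. It thus has members not contained in
$\GR$, and cannot be the closure of the image of $\rho$.
\end{rema}

\begin{exem}
Let $n=5$ and $\omega=x_0\w x_1\w x_2+x_3\w x_4\w x_5$, and write
$V=V'\oplus V''$ accordingly. Then $X_\omega\simeq\p^2\times\p^2$ consists of
the lines joining $\p(V')$ to $\p(V'')$. For $u=u'+u''$, the two linear
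relations are
\[
\omega(u,v,u')=\omega(u,v,u'')=0 .
\]
The fibre of $\rho$ through $[\omega]$ consists of the classes of
$a\,x_0\w x_1\w x_2+b\,x_3\w x_4\w x_5$ with $ab\ne0$.
\end{exem}

\section{The canonical sheaf and the degree}\label{sect:degree}

The next two statements are due to \cite[Section 3]{DFMR}, where the first is
described as well known and the second is obtained from a recursion for the
multidegree.

\begin{prop}
Let $\omega\in\K$. Then $X=X_\omega$ is a connected local complete
intersection with canonical sheaf $\OO_X(-3)$. In characteristic zero it is
smooth for general $\omega$.
\end{prop}

\begin{proof}
The canonical sheaf of $\GR$ is $\OO_\GR(-n-1)$ and $\det\N=\OO_X(n-2)$, so
adjunction gives $\OO_X(-3)$. The ideal $\II_X$ is resolved by the bundles
$\bw^p\QQ\otimes\B^p\otimes\A^p$ with $1\le p\le n-1$. By Lemma
\ref{lem:shift}, their only non-zero direct image on $\p$ is $\OO_\p(1-p)$,
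for $2p=n$. This has no cohomology, since then $2\le p\le n$. So $\II_X$ has
no cohomology, and $H^0(\OO_X)=\CC$. For the last claim, apply generic
smoothness to the universal zero scheme in the proof of Lemma \ref{lem:K}.
\end{proof}

Let $C(t)=1+t+2t^2+5t^3+\dotsb$ be the Catalan series, which counts Dyck paths
by their number of upward steps. The Fine numbers \cite{DS} are the
coefficients of
\[
\frac{C(t)}{1+tC(t)}=1+0\,t+t^2+2t^3+6t^4+18t^5+57t^6+\dotsb .
\]

\begin{prop}
For $\omega\in\K$, the Pl\"ucker degree of $X_\omega$ is the $n$-th Fine
number, that is, the coefficient of $t^{n-1}$ in this series.
\end{prop}

\begin{proof}
Put $r=n-1$ and $\sigma_i=c_i(\QQ)$. The class of $X_\omega$ is
$c_r(\QQ^*(1))$, so
\[
\deg X_\omega=\sum_{i=0}^{r}(-1)^i\int_\GR\sigma_i\,\sigma_1^{2r-i}.
\]
By Pieri's rule, the $i$-th integral counts the ways of enlarging the
partition $(i,0)$ to $(r,r)$ one box at a time. Recording the difference of
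the two parts gives a path from height $i$ to height $0$, with steps $\pm1$,
which is never negative and has $r-i$ upward steps. Delete the $i$ steps at
which it first reaches the heights $i-1,\dots,0$. What remains is an arbitrary
sequence of $i+1$ Dyck paths with $r-i$ upward steps in all. So the integral
is the coefficient of $t^r$ in $t^iC(t)^{i+1}$, and it remains to sum a
geometric series.
\end{proof}

\end{document}
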